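\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Data Delays and Data Dumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist stores samples from any number of dates and sells access to users who differ in their forecast horizon. Shocks may be persistent, and the distribution of users is arbitrary. We show that a menu of delays is always an optimal mechanism. With independent shocks, the monopolist keeps too much of every historical sample and too little current data. At every positive level of persistence, both distortions can be reversed. Total storage, however, never exceeds an absolute constant times its efficient level. In the two-date, two-type model of Eliaz and Spiegler (2025), the best constant is $5/4$.
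\end{abstract}

\section{Introduction}

The owner of a proprietary data series must decide which observations are worth storing and who may see them. The two decisions interact, because what an observation earns depends on who is denied it. Eliaz and Spiegler (2025), henceforth ES, study this interaction with two dates, independent date-specific shocks, and two user types. Nowcasters estimate a variable's current value, and forecasters estimate its long-run value. ES prove that everyone gets the historical sample, that forecasters get all or none of the current sample, and that the database contains too much historical data and too little current data. They also find numerically that it can be too large overall.

Actual series have many dates, their shocks persist, and their users look ahead by different amounts. This raises three questions. What does the optimal menu look like when any part of any sample can be withheld? Does the bias toward history survive? And how large can over-storage be? We address them in a model with any number of dates, autoregressive shocks, and any distribution of user types.

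Our first result solves the screening problem. Among all mechanisms, including random ones, it is optimal to offer a menu of \textit{delays}: each plan contains every stored observation up to some date and nothing after it. The reason is that, whatever data a user already holds, more recent observations are relatively more valuable to short-horizon users.

Our second result delimits the bias toward history. With independent shocks, the ES distortions hold for every number of dates and every type distribution. With any positive persistence they fail in general: the monopolist may delete its entire history and keep too much current data.

Our remaining results concern total storage. The monopolist never stores more than an absolute constant times the efficient amount, although many tiers of users may each rely on a different part of the series. In the ES model we determine the best constant: over-storage is at most 25 percent, and it can come arbitrarily close to that figure. We also find the exact share of nowcasters above which cheap storage leads to over-storage.

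\section{The Model}

There are dates $t=1,\dots,T$, where $T\geq2$ is the present. The variable of interest is $\theta_t=\mu+x_t$. Its long-run value is $\mu\sim N(0,s)$, with $s>0$. The shocks are independent of $\mu$ and jointly Gaussian, with mean zero and $\Cov(x_t,x_u)=\rho^{|t-u|}$, where $\rho\in[0,1)$ and $0^0=1$. A date-$t$ observation is $\theta_t$ plus independent $N(0,1)$ noise. A \textit{database} $n\in\mathbb{R}_+^T$ lists the number of observations stored from each date. Its size is $N=\sum_t n_t$, and it costs $cN$, where $c>0$.

There is a unit mass of users. A user of type $\beta\in[0,1]$ estimates $\mu+\beta x_T$ under quadratic loss. For example, predicting $\theta_{T+h}$ corresponds to $\beta=\rho^h$. Nowcasters have $\beta=1$ and long-run forecasters have $\beta=0$. Types follow an arbitrary distribution $F$. We write $D(b)=\Pr(\beta\geq b)$, and $\|\cdot\|$ denotes the norm of $L^2(F)$.

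An \textit{access plan} is a vector $q$ with $0\leq q\leq n$. Type $\beta$'s willingness to pay for it, $V_\beta(q)$, is the reduction it brings about in the variance of his target. The \textit{first-best} database $n^*$, of size $N^*$, maximizes $W(n)-cN$, where $W(n)=\int V_\beta(n)\,dF(\beta)$.

The monopolist does not observe types. A \textit{mechanism} measurably assigns to each type a lottery over access plans and a fee $p(\beta)\geq0$, subject to participation and incentive compatibility. Let $\Pi(n)$ be the maximal revenue from the database $n$. A \textit{second-best} database $n'$, of size $N'$, maximizes $\Pi(n)-cN$. Our results apply to every such maximizer.

The \textit{ES model} is the case in which $T=2$, $\rho=0$, a fraction $\lambda\in(0,1)$ of users have $\beta=1$, and the rest have $\beta=0$.

\section{Preliminary Analysis: Value of Data}

Let $\Sigma$ be the prior covariance matrix of $(\theta_1,\dots,\theta_T)$, and let $P_q$ be its posterior counterpart under the plan $q$. Define
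\[
C_q(\beta,t)=\Cov(\mu+\beta x_T,\theta_t\mid q),\qquad
r_t(q)=\frac{\Cov(x_T,\theta_t\mid q)}{\Cov(\mu,\theta_t\mid q)} .
\]
Thus $C_q(\beta,t)=C_q(0,t)(1+\beta r_t(q))$. The prior value of $C_q(\beta,t)$ is $\sigma_t(\beta)=s+\beta\rho^{T-t}$.

\begin{remark}\label{rem:value}
For every $q\geq0$:\newline
(i) $C_q(\beta,t)$ and $P_q(t,u)$ are strictly positive, and
\[
\frac{\partial V_\beta}{\partial q_t}=C_q(\beta,t)^2,\qquad
\frac{\partial C_q(\beta,t)}{\partial q_u}=-C_q(\beta,u)P_q(u,t).
\]
Hence $V_\beta$ is strictly increasing and strictly concave, with strictly negative cross-derivatives.\newline
(ii) $r_t(q)$ exceeds $-1$, does not depend on $q_t$, and is weakly increasing in $t$.
\end{remark}

Part (ii) drives the analysis. The marginal value of date-$t$ data is proportional to $(1+\beta r_t(q))^2$. An old observation may be worth more to a low type or to a high type, depending on what else the user holds. But the comparison always moves in the high type's favor as the date advances.

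Let $n^{[t]}=(n_1,\dots,n_t,0,\dots,0)$ be the database \textit{delayed} to date $t$, with $n^{[0]}=0$. Put $r_t=r_t(n^{[t-1]})=r_t(n^{[t]})$. Applying part (ii) at each $n^{[t]}$ gives
\begin{equation}\label{eq:r}
\rho^{T-1}/s=r_1\leq r_2\leq\dots\leq r_T .
\end{equation}
The value of moving from $n^{[t-1]}$ to $n^{[t]}$ is
\begin{equation}\label{eq:f}
f_t(\beta)=\frac{n_t\,C_{n^{[t-1]}}(\beta,t)^2}{1+n_tP_{n^{[t-1]}}(t,t)}=f_t(0)(1+r_t\beta)^2 .
\end{equation}
Receiving only part of the date-$t$ sample yields a fraction of $f_t(\beta)$ that is the same for all types.

By Remark \ref{rem:value}, the first-best is unique and satisfies $\|C_{n^*}(\cdot,t)\|\leq\sqrt c$, with equality if $n_t^*>0$. These conditions bound its size from below.

\begin{remark}\label{rem:lower}
If $\psi\in\mathbb{R}^T_+$ and $\Sigma\psi\leq\one$, then $\|\psi\cdot\sigma(\cdot)\|\leq\sqrt c\,(N^*+\psi\cdot\one)$.
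\end{remark}

Both remarks are proved in Appendix II.

\section{Main Results}

We first fix the database and find the optimal mechanism.

\begin{proposition}\label{prop:menu}
Fix $n$, and let $b_t$ be the smallest maximizer of $D(b)(1+r_tb)^2$ over $[0,1]$. Then $b_1\leq\dots\leq b_T$. It is optimal to offer the plans $n^{[1]},\dots,n^{[T]}$, charging $\sum_{u\leq t}f_u(b_u)$ for $n^{[t]}$. Type $\beta$ receives the whole date-$t$ sample if $\beta\geq b_t$, and none of it otherwise. The revenue is
\[
\Pi(n)=\sum_{t=1}^T D(b_t)f_t(b_t)=\sum_{t=1}^T\max_b D(b)f_t(b).
\]
\end{proposition}

Thus, each one-period reduction in delay is priced like a separate good. The monopolist gains nothing from thinning samples, skipping dates or randomizing. For example, if $F$ is uniform, then $b_t=0$ when $r_t\leq1/2$, and $b_t=(2r_t-1)/(3r_t)$ otherwise.

When $\rho=0$, we have $r_t=0$ for all $t<T$. Two plans then suffice for any $F$: everyone buys the full history, and some users also buy the current sample. In the ES model, forecasters get the current sample if and only if $\lambda(1+r_2)^2\leq1$. This is Proposition 1 of ES.

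The function $\Pi$ is continuous and bounded, so a second-best database exists. We will repeatedly use the following observation. If the cutoffs $b_t$ are frozen at their values at $n'$, revenue is at most $\Pi(n)$ for every $n$, with equality at $n'$. Hence $n'$ also maximizes profit at these frozen cutoffs.

We turn to the composition of the database.

\begin{proposition}\label{prop:comp}
Fix $T\geq2$ and $s>0$.\newline
(i) If $\rho=0$, then for every $F$ and $c$, we have $n'_t\geq n_t^*$ for all $t<T$, and $n'_T\leq n_T^*$. If $F$ is not a point mass, the inequality is strict at every date with $n_t^*>0$.\newline
(ii) If $\rho>0$, there are $c>0$ and a distribution $F$ on $\{0,1\}$ such that $n'_t=0<n_t^*$ for all $t<T$, and $n'_T>n_T^*$.
\end{proposition}

Part (i) extends Proposition 3 of ES to any number of dates and types, and it needs no interiority assumption. Together, the two parts show that the ES distortions hold for all populations and costs \textit{if and only if} shocks are independent. Under independence, all types value a history-only plan equally, so the monopolist extracts that value in full. Under persistence, history predicts the current shock, and selling it to forecasters leaves a rent to nowcasters. When forecasters are rare, they are excluded. The monopolist then deletes its history and replaces part of it with current data.

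While the direction of the distortion depends on the environment, over-storage obeys a uniform bound.

\begin{proposition}\label{prop:size}
For all $T$, $\rho$, $s$, $F$ and $c$,
\[
N'\leq(1+\sqrt2)\left(N^*+\frac1s\right)\qquad\text{and}\qquad N'\leq29N^* .
\]
\end{proposition}

The term $1/s$ is the prior precision of $\mu$, and it is negligible when storage is cheap. Neither constant depends on $T$. One might have expected otherwise, since users in different tiers each rely on the last sample they can see. However, making that sample more precise also raises the rent of the next tier. At optimal cutoffs, these two effects largely offset each other.

\section{Over-Storage with Two Dates and Two Types}

ES compare $N'$ with $N^*$ only numerically. In their model, we can replace Proposition \ref{prop:size} with a sharp statement. Let
\[
\bar\lambda=\max\left\{\frac{s^2}{(1+2s)^2},\ \frac{1}{1+4(1+s)^2}\right\}.
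\]

\begin{proposition}\label{prop:ES}
In the ES model:\newline
(i) $N'\leq\frac54N^*$ for all $s$, $\lambda$ and $c$.\newline
(ii) Fix $s$ and $\lambda$. For all sufficiently small $c$, we have $N'>N^*$ if $\lambda>\bar\lambda$, and $N'\leq N^*$ if $\lambda<\bar\lambda$.\newline
(iii) The constant in (i) is best possible: if $\lambda=4/13$, then $\lim_{s\to\infty}\lim_{c\to0}N'/N^*=5/4$.
\end{proposition}

Note that $\bar\lambda<1/4$. Therefore, whenever nowcasters make up at least a quarter of the population, sufficiently cheap storage leads the monopolist to dump too little data.

\section{Related Literature}

The framework, and the question of how screening distorts storage, are due to ES. Haghpanah and Siegel (2025) treat general screening problems with two types and a given set of allocations. Shapiro and Varian (1999) discuss delay as a way of versioning information goods.

The screening logic of Proposition \ref{prop:menu} belongs to the literature on bundling with ordered types. Haghpanah and Hartline (2021) give conditions for pure bundling, and Bergemann, Bonatti, Haupt and Smolin (2021) give conditions for upgrade pricing. The closest paper is Yang (2026). He shows that a ``generalized frontier'' of allocations whose increments are ordered by elasticity is an optimal menu, even among stochastic mechanisms, and that it can be priced increment by increment. Step 1 of our proof verifies a condition of this kind. Step 2 is a zero-cost version of the downward-sufficiency argument of Yang (2021), which we include in order to cover distributions with atoms. Our contribution here is to show that delays form such a frontier among all ways of subsampling a time series. This rests on Remark \ref{rem:value}(ii), which is related to the classical total positivity of inverses of tridiagonal matrices (Gantmacher and Krein (2002)).

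Bergemann, Bonatti and Smolin (2018) let the seller design arbitrary experiments, and Li, Ravi, Singh, Yi and Zhang (2025) study that problem for high-dimensional and Gaussian data. Our seller, like that of ES, sells access to raw samples. In these papers the seller's information is given, so Propositions \ref{prop:comp}--\ref{prop:ES} have no counterpart in them. The proof of Proposition \ref{prop:comp}(i) uses the lattice argument of Topkis (1978).

\section{Conclusion}

Screening by delay is optimal for every length of history, level of persistence and population of users in this model. The bias toward historical data, in contrast, is guaranteed only when shocks are independent. Over-storage is always bounded. We have not found the best constant for the general model: our results place it between $5/4$ and $29$, and we do not expect the constants in Proposition \ref{prop:size} to be tight.

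\section*{Appendix I: Proofs}

We use the following notation throughout. Let $K$ be the precision matrix of $(x_1,\dots,x_T)$. It is tridiagonal, with off-diagonal entries $-\rho/(1-\rho^2)$. The vector $\kappa=K\one$ has entries $1/(1+\rho)$ at the first and last dates and $(1-\rho)/(1+\rho)$ in between. Their sum is $\bar\kappa=1+(T-1)\frac{1-\rho}{1+\rho}$. For a plan $q$, put
\[
Q=\operatorname{diag}(q),\qquad \Gamma=(K+Q)^{-1},\qquad m=\Gamma\kappa,\qquad v=\Var(\mu\mid q).
\]
Given $\mu$ and the data, $\theta$ has covariance $\Gamma$, and its mean is affine in $\mu$ with slope $m$. Therefore,
\begin{equation}\label{eq:dec}
C_q(0,t)=vm_t,\qquad P_q=\Gamma+vmm^\top .
\end{equation}
Since $K+Q$ is positive definite with non-positive off-diagonal entries, $\Gamma\geq0$ entrywise and $m>0$. Also, $m$ is weakly decreasing in $q$, because $\partial m_t/\partial q_u=-\Gamma_{tu}m_u$.

Finally, $\Sigma=K^{-1}+s\one\one^\top$. Applying Remark \ref{rem:lower} to $\psi=\kappa/(1+s\bar\kappa)$ and to $\psi=(0,\dots,0,1/(s+1))$ gives, respectively,
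\begin{equation}\label{eq:two}
\eta:=\left(\frac{s}{\sqrt c}-1\right)^+\leq\left(s+\frac1{\bar\kappa}\right)N^*,\qquad
\|s+\beta\|\leq\sqrt c\,\bigl(1+(s+1)N^*\bigr).
\end{equation}

\subsection*{Proposition \ref{prop:menu}}

The maximizers exist because $D$ is upper semicontinuous. If $b_t>b_{t+1}$, then $b_t$ does strictly better than $b_{t+1}$ at the slope $r_t$. The ratio $(1+r_{t+1}b)/(1+r_tb)$ is weakly increasing in $b$, so $b_t$ also does strictly better at the slope $r_{t+1}$, a contradiction. Thus the cutoffs are ordered. Each $f_t$ is weakly increasing, so the stated choices are optimal for users and raise the stated revenue. It remains to show that no mechanism raises more.

Write $f=(f_1,\dots,f_T)$. Call $\pi\in[0,1]^T$ a \textit{staircase} if, for some date $\tau$, $\pi_t=1$ for $t<\tau$ and $\pi_t=0$ for $t>\tau$. Staircases are totally ordered.

\medskip\noindent\textbf{Step 1.} \textit{For every type $\beta$ and lottery over plans, there is a staircase $\pi$ with $EV_\beta(q)=\pi\cdot f(\beta)$ and $EV_{\beta'}(q)\geq\pi\cdot f(\beta')$ for all $\beta'>\beta$.}

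As $\pi$ runs through the staircases, $\pi\cdot f(\beta)$ covers $[0,V_\beta(n)]$. Choose $\pi$ to satisfy the equality, and let $\tau$ be its associated date. Fix $\beta'>\beta$. The function $\ell(r)=\bigl((1+r\beta')/(1+r\beta)\bigr)^2$ is increasing on $r>-1$. Let $\Phi=V_{\beta'}-\ell(r_\tau)V_\beta$. Then
\[
\frac{\partial\Phi}{\partial q_t}=C_q(\beta,t)^2\,[\ell(r_t(q))-\ell(r_\tau)].
\]
Among the minimizers of $\Phi$ over $0\leq q\leq n$, take one with maximal $\sum_tq_t$. Suppose that $q_t<n_t$ and $q_u>0$ for some $t<u$. The first-order conditions and Remark \ref{rem:value}(ii) give
\[
\ell(r_t(q))\geq\ell(r_\tau)\geq\ell(r_u(q))\geq\ell(r_t(q)).
\]
Since $r_t(q)$ does not depend on $q_t$, we can then raise $q_t$ without changing $\Phi$, a contradiction.

So this minimizer contains nothing after its first incomplete sample. By (\ref{eq:f}), it is worth $\pi'\cdot f(\cdot)$ to all types, for some staircase $\pi'$. By (\ref{eq:r}),
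\[
\min\Phi=\sum_t\pi'_tf_t(\beta)[\ell(r_t)-\ell(r_\tau)]\geq\sum_t\pi_tf_t(\beta)[\ell(r_t)-\ell(r_\tau)].
\]
The last sum equals $\pi\cdot f(\beta')-\ell(r_\tau)\,\pi\cdot f(\beta)$. Combining this with $E\Phi(q)\geq\min\Phi$ completes the step.

\medskip\noindent\textbf{Step 2.} \textit{The revenue bound.}

Take any mechanism and finitely many types $\beta_1<\dots<\beta_I$. Let $p_i$ be their fees and $\pi^i$ their staircases from Step 1. Put $p_0=0$ and $\pi^0=0$. Participation and the downward incentive constraints imply
\[
p_i\leq p_j+(\pi^i-\pi^j)\cdot f(\beta_i)\qquad\text{for }0\leq j<i.
\]
Let $\bar\pi^i=\max_{j\leq i}\pi^j$. Choosing $j<i$ with $\pi^j=\bar\pi^{i-1}$, we obtain by induction
\[
p_i\leq\sum_{j=1}^i(\bar\pi^j-\bar\pi^{j-1})\cdot f(\beta_j).
\]
Hence, under any distribution on these types with tail function $\hat D$, the average fee is at most
\[
\sum_j\hat D(\beta_j)(\bar\pi^j-\bar\pi^{j-1})\cdot f(\beta_j)\leq\sum_t\max_b\hat D(b)f_t(b).
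\]
Apply this to the empirical distribution of a growing i.i.d.\ sample from $F$. Fees are bounded, so the average fee converges almost surely to the mechanism's revenue. By the Glivenko--Cantelli theorem, $\hat D\to D$ uniformly. $\blacksquare$

\subsection*{Proposition \ref{prop:comp}}

(i) Let $w=\bigl(1/s+\sum_{t<T}n_t/(1+n_t)\bigr)^{-1}$ and $y=n_T$. Every type values the history alone at $s-w$, and
\[
f_T(\beta)=\frac{y(w+\beta)^2}{1+y(w+1)} .
\]
Freeze $b=b_T$ at its second-best value. Then $W=s-w+Ef_T(\beta)$, and revenue is $\Pi_b=s-w+D(b)f_T(b)$. The unique cheapest way to attain a given $w$ is to store equal amounts from all past dates. So both solutions have the form $(h,\dots,h,y)$, and we work with pairs $(h,y)$. The derivatives
\[
\frac{\partial f_T}{\partial y}=\left(\frac{w+\beta}{1+y(w+1)}\right)^2,\qquad
\frac{\partial f_T}{\partial w}=1-\left(\frac{1+y(1-\beta)}{1+y(w+1)}\right)^2
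\]
are non-negative and weakly increasing in $\beta$, and the first is strictly so in both respects. Therefore the gap
\[
\Delta=W-\Pi_b=E\left[f_T(\beta)-1_{\{\beta\geq b\}}f_T(b)\right]
\]
satisfies $\Delta_h\leq0\leq\Delta_y$. If $F$ is not a point mass, then $\Delta_y>0$.

Let $\tilde W=W-cN$, and define
\[
n^+=(\max\{h',h^*\},\min\{y',y^*\}),\qquad n^-=(\min\{h',h^*\},\max\{y',y^*\}).
\]
Since $n'$ maximizes $\tilde W-\Delta$ and $\Delta(n^+)\leq\Delta(n')$, we have $\tilde W(n')\geq\tilde W(n^+)$. Since $W_{hy}<0$, we have $\tilde W(n^+)+\tilde W(n^-)\geq\tilde W(n')+\tilde W(n^*)$. Hence $\tilde W(n^-)\geq\tilde W(n^*)$. By uniqueness, $n^-=n^*$, which means that $h'\geq h^*$ and $y'\leq y^*$.

Now suppose $F$ is not a point mass. If $y'=y^*>0$, then $c=\partial_y\Pi_b(n')<W_y(n')\leq W_y(n^*)=c$, which is impossible. Next, let $h^*>0$. Then $y^*>0$, because at $y=0$ the marginal value of current data is at least $w^2$, while that of each past date is $w^2/(1+h^*)^2$. Thus $y'<y^*$. If $h'=h^*$, we get $\partial_h\Pi_b(n')\geq W_h(n')>W_h(n^*)=(T-1)c$, which contradicts the optimality of $n'$.

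\medskip
(ii) Let $F$ put mass $\lambda=1-c^{3/4}$ on $1$ and the rest on $0$, and let $c\to0$. Eventually $\lambda(1+\rho^{T-1}/s)^2>1$. By (\ref{eq:r}), all cutoffs then equal $1$ for every database, so $\Pi=\lambda V_1$. At a database that holds only current data, $C_n(1,t)=(s+\rho^{T-t})/(1+(s+1)n_T)$, which is largest at $t=T$. By the first-order conditions and strict concavity,
\[
n'_t=0\ \text{ for }t<T,\qquad n'_T=\sqrt{\lambda/c}-1/(s+1).
\]

At the first-best, $C_{n^*}(0,t)^2\leq c/(1-\lambda)\to0$. By (\ref{eq:dec}), $C_{n^*}(0,t)\geq v\kappa_t/(K_{tt}+n_t^*)$, and $v$ is bounded below by $\Var(\mu\mid\theta_1,\dots,\theta_T)>0$. Hence $n_t^*\to\infty$ for every $t$. Let $\bar P$ be the variance of $\theta_T$ given the first-best historical samples. It converges to a limit below $s+1$. Since $r_T\geq0$, the first-order condition at date $T$ gives $\sqrt c\leq C_{n^*}(1,T)=1/(n_T^*+1/\bar P)$. Therefore,
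\[
n'_T-n_T^*\geq\frac1{\bar P}-\frac1{s+1}-\frac{1-\sqrt\lambda}{\sqrt c}.
\]
The last term is at most $c^{1/4}$, so the right side is eventually positive. $\blacksquare$

\subsection*{Proposition \ref{prop:size}}

Write $n=n'$ and $g_\tau=\sqrt{D(b_\tau)}$. For $t\leq\tau$, define
\[
X_{\tau t}=g_\tau C_{n^{[\tau]}}(b_\tau,t),\qquad Y_{\tau t}=g_{\tau+1}C_{n^{[\tau]}}(b_{\tau+1},t),
\]
with $Y_{Tt}=0$. At frozen cutoffs, revenue is $\sum_\tau g_\tau^2[V_{b_\tau}(n^{[\tau]})-V_{b_\tau}(n^{[\tau-1]})]$. So whenever $n_t>0$,
\begin{equation}\label{eq:foc}
c=\sum_{\tau=t}^T\left(X_{\tau t}^2-Y_{\tau t}^2\right).
\end{equation}

\noindent\textbf{Step 1.} \textit{For $t\leq\tau<T$, the number $\zeta_\tau=g_\tau(1-b_\tau)-g_{\tau+1}(1-b_{\tau+1})$ is non-negative, and $X_{\tau t}-Y_{\tau t}\leq\zeta_\tau C_n(0,t)$.}

Put $d=g_\tau-g_{\tau+1}\geq0$ and $\delta=g_{\tau+1}b_{\tau+1}-g_\tau b_\tau$, so that $\zeta_\tau=d+\delta$. The optimality of $b_{\tau+1}$ gives $d\leq r_{\tau+1}\delta$. Hence $\delta\geq0$. (If $r_{\tau+1}=0$, both cutoffs are zero and $\delta=0$.) Let $Z=d\mu-\delta x_T$. Then
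\begin{equation}\label{eq:Z}
X_{\tau t}-Y_{\tau t}=\Cov(Z,\theta_t\mid n^{[\tau]}),\qquad \Cov(Z,\theta_{\tau+1}\mid n^{[\tau]})\leq0 .
\end{equation}
Let $j=T-\tau-1$ and $a=d+\delta\rho^j$. Up to noise that is independent of $\mu$, of $\theta_1,\dots,\theta_{\tau+1}$ and of the data in $n^{[\tau]}$, we have $Z=a\mu-\delta\rho^j\theta_{\tau+1}$.

Let $\tilde v$ and $\tilde m$ be the counterparts of $v$ and $m$ when $n^{[\tau]}$ is observed and $\theta_{\tau+1}$ is known exactly. Given $\mu$ and $\theta_{\tau+1}$, later data are uninformative about $\theta_t$. Since $m$ is decreasing in $q$, it follows that $\tilde m_t\leq m_t(n)$. By (\ref{eq:Z}) and $P_{n^{[\tau]}}>0$, conditioning on $\theta_{\tau+1}$ weakly raises the covariance of $Z$ with $\theta_t$. Therefore,
\begin{equation}\label{eq:XY}
X_{\tau t}-Y_{\tau t}\leq a\tilde v\tilde m_t\leq\frac{a\tilde v}{v(n)}\,C_n(0,t).
\end{equation}

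We bound the coefficient using two facts. First, each exact observation of one of $\theta_{\tau+2},\dots,\theta_T$, taken in order, adds $(1-\rho)/(1+\rho)$ to the precision of $\mu$. So
\[
\frac1{v(n)}\leq\frac1{\tilde v}+j\,\frac{1-\rho}{1+\rho}.
\]
Second, let $v,m,\Gamma,P$ denote the scalars in (\ref{eq:dec}) for the plan $n^{[\tau]}$ and the date $\tau+1$. The inequality in (\ref{eq:Z}) reads $avm\leq\delta\rho^jP$, and $\tilde v=v\Gamma/P$. Hence $a\tilde v\leq\delta\rho^j\Gamma/m$. These scalars can be computed in the model that ends at date $\tau+1$. There the last entry of $\kappa$ is $1/(1+\rho)$, so $m\geq\Gamma/(1+\rho)$. Thus $a\tilde v\leq(1+\rho)\delta\rho^j$. Combining the two facts,
\[
\frac{a\tilde v}{v(n)}\leq d+\delta\rho^j\bigl(1+j(1-\rho)\bigr)\leq d+\delta\bigl(\rho(2-\rho)\bigr)^j\leq\zeta_\tau .
\]

\noindent\textbf{Step 2.} \textit{$N'\leq(1+\sqrt2)\bigl(N^*+V_0(n)/s^2\bigr)$.}

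Let $S_q(\beta)=\sum_tq_tC_q(\beta,t)$. By (\ref{eq:gauss}) in Appendix II, $S_q(\beta)=\sigma(0)^\top M_q\sigma(\beta)/s$. Its derivative in $q_u$ is $C_q(0,u)C_q(\beta,u)/s>0$. Put $\psi=M_n\one$, so that $\psi_t=n_tC_n(0,t)/s\geq0$. Again by (\ref{eq:gauss}),
\[
\Sigma\psi=\one-C_n(0,\cdot)/s\leq\one,\qquad \psi\cdot\sigma(\beta)=S_n(\beta),\qquad \psi\cdot\one=V_0(n)/s^2 .
\]
In particular, $S_n$ is weakly increasing in $\beta$. With $\bar S=\|S_n\|$, it follows that $\sqrt{D(b)}\,S_{n^{[\tau]}}(b)\leq\bar S$ for all $b$ and $\tau$. So each of $\sum_{t\leq\tau}n_tX_{\tau t}$, $\sum_{t\leq\tau}n_tY_{\tau t}$ and $S_n(0)$ is at most $\bar S$.

By (\ref{eq:foc}) and Step 1,
\[
\sqrt c\,n_t\leq n_tX_{Tt}+\Bigl(n_tC_n(0,t)\sum_{\tau=t}^{T-1}\zeta_\tau\,n_t(X_{\tau t}+Y_{\tau t})\Bigr)^{1/2}.
\]
The sum $\sum_\tau\zeta_\tau$ telescopes and is at most $1$. Summing over $t$ and using the Cauchy--Schwarz inequality gives $\sqrt c\,N'\leq(1+\sqrt2)\bar S$. By Remark \ref{rem:lower}, $\bar S\leq\sqrt c\,(N^*+V_0(n)/s^2)$, which completes the step.

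Since $V_0(n)<s$, the first bound in the proposition follows. Since $12(1+\sqrt2)<29$, the second follows from the next step.

\medskip\noindent\textbf{Step 3.} \textit{$V_0(n)\leq11s^2N^*$.}

Assume $n\neq0$. Let $v_t,\hat m_t,\gamma_t$ be the values of $v,m_t,\Gamma_{tt}$ at $n^{[t]}$, and let $\hat m_t^-,\gamma_t^-$ be the values of $m_t,\Gamma_{tt}$ at $n^{[t-1]}$. With $v_0=s$ and $\hat m_0=\gamma_0=1$, Gaussian updating gives
\[
1-\hat m^-_t=\rho(1-\hat m_{t-1}),\qquad 1-\gamma_t^-=\rho^2(1-\gamma_{t-1}),\qquad
(\hat m_t,\gamma_t)=\frac{(\hat m_t^-,\gamma_t^-)}{1+n_t\gamma_t^-}.
\]
By induction, $\hat m_t^-\leq\gamma_t^-\leq1$ and $\hat m_t\leq\gamma_t\leq1$. Hence
\[
C_{n^{[t]}}(\beta,t)=v_t\hat m_t+\beta\rho^{T-t}\bigl(\gamma_t-v_t\hat m_t(1-\hat m_t)\bigr)\leq\gamma_t(v_t+\beta\rho^{T-t}).
\]
By Remark \ref{rem:value}(i), $Y_{\tau t}\geq X_{\tau+1,t}$, so (\ref{eq:foc}) implies $c\leq X_{tt}^2$. As $r_t\geq0$, we also have $X_{tt}\leq\|C_{n^{[t]}}(\cdot,t)\|$. Thus
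\begin{equation}\label{eq:stored}
\sqrt c\leq\gamma_t\,\|v_t+\beta\rho^{T-t}\|\qquad\text{whenever }n_t>0 .
\end{equation}
Put $\epsilon=(s+1)N^*$, and note that $V_0(n)=s-v_T$.

Suppose $s\geq1$. At the last date with $n_t>0$, (\ref{eq:stored}) and (\ref{eq:two}) give
\[
\sqrt c\leq\|v_T+\beta\|\leq\frac{v_T+1}{s+1}\|s+\beta\|\leq\frac{v_T+1}{s+1}\sqrt c\,(1+\epsilon).
\]
Hence $s-v_T\leq(v_T+1)\epsilon\leq4s^2N^*$.

Now suppose $s<1$. By the triangle inequality and (\ref{eq:two}),
\[
\|v_t+\beta\rho^{T-t}\|\leq(1-\rho^{T-t})v_t+\rho^{T-t}\sqrt c\,(1+\epsilon).
\]
Since $1-\gamma_t\leq1/\gamma_t-1$, (\ref{eq:stored}) yields
\begin{equation}\label{eq:gam}
1-\gamma_t\leq(v_t/\sqrt c-1)^++\rho^{T-t}\epsilon
\end{equation}
when $n_t>0$. When $n_t=0$, we have $v_t=v_{t-1}$ and $1-\gamma_t=\rho^2(1-\gamma_{t-1})$, so (\ref{eq:gam}) holds at all dates by induction. Next,
\[
v_{t-1}-v_t=n_tv_{t-1}\hat m_t^-v_t\hat m_t\leq s^2n_t\gamma_t^-\gamma_t=s^2\left[(1-\gamma_t)-\rho^2(1-\gamma_{t-1})\right].
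\]
Summing, for every $t_0<T$,
\[
\frac{v_{t_0}-v_T}{s^2}\leq(1-\gamma_T)+(1-\rho^2)\sum_{t_0<t<T}(1-\gamma_t).
\]
Insert (\ref{eq:gam}). The terms in $\epsilon$ add up to at most $3\epsilon$. Taking $t_0=0$ gives $V_0(n)/s^2\leq3\epsilon+4\bar\kappa\eta$.

Alternatively, let $t_0$ be the last date with $v_{t_0}>\sqrt c$, or $0$ if there is none. Then $s-v_{t_0}\leq s\eta$, and the first term in (\ref{eq:gam}) vanishes after $t_0$. This gives $V_0(n)/s^2\leq3\epsilon+\eta/s$.

By (\ref{eq:two}), $\eta\min\{4\bar\kappa,1/s\}\leq5N^*$. Also, $3\epsilon\leq6N^*$. $\blacksquare$

\subsection*{Proposition \ref{prop:ES}}

(i) If $b_2=0$ or $n_2'=0$, then $\Pi(n')=V_0(n')$. Since $\Pi\geq V_0$ everywhere, $n'$ then maximizes $V_0(n)-cN$. This gives $N'=\eta/(s+\frac12)$, which is at most $N^*$ by (\ref{eq:two}). If $n_1'=0$, then $N'\leq N^*$ by Proposition \ref{prop:comp}(i). So assume that $b_2=1$ and $n'_1,n'_2>0$. Put
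\[
k=1+\frac1s,\qquad A=\sqrt{\frac{1-\lambda}{c}},\qquad B=(k+1)\sqrt{\frac\lambda c}.
\]
In the variables $U_t=(k+1)n_t+k$, the covariances are
\[
\bigl(C_n(0,1),\,C_n(0,2),\,C_n(1,1),\,C_n(1,2)\bigr)=\frac{\bigl(U_2+1,\ U_1+1,\ k+1,\ (k+1)U_1\bigr)}{U_1U_2-1}.
\]
From now on, $U_1,U_2$ denote the first-best values, and $u=(k+1)n'_1+k$. The first-best conditions are
\begin{equation}\label{eq:FB}
A^2(U_2+1)^2+B^2\leq(U_1U_2-1)^2,\qquad A^2(U_1+1)^2+B^2U_1^2\leq(U_1U_2-1)^2 .
\end{equation}
They imply $U_1\leq U_2$, since either $U_1=k$ or the first one binds. The first-order conditions for the second-best objective, $(1-\lambda)V_0(n_1,0)+\lambda V_1(n)-cN$, reduce to
\begin{equation}\label{eq:SB}
(k+1)n'_2+k=B+\frac1u,\qquad A=\frac{ku-1}{k+1}\sqrt{1-u^{-2}} .
\end{equation}
Thus $(k+1)N'=B+u+1/u-2k$ and $(k+1)N^*=U_1+U_2-2k$. The claim $N'\leq\frac54N^*$ is equivalent to
\begin{equation}\label{eq:goal}
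u+\frac1u+\frac k2\leq H:=\frac54(U_1+U_2)-B .
\end{equation}
We record two bounds. Since $u\geq k$ and $\frac{ku-1}{k+1}=\frac{u-1}2+\frac{(k-1)(u+1)}{2(k+1)}$,
\begin{equation}\label{eq:A}
A\geq\tfrac12(u+k-2)\sqrt{1-u^{-2}} .
\end{equation}
Remark \ref{rem:lower} with $\psi=\one/(1+2s)$ gives $U_1+U_2-2\geq\sqrt{4A^2+B^2}\geq\frac65A+\frac45B$. Hence
\begin{equation}\label{eq:H}
H\geq\tfrac52+\tfrac32A .
\end{equation}

\noindent\textbf{Case 1: $u\leq13/12$.} By (\ref{eq:FB}), $U_1+U_2\geq B+U_1+1/U_1\geq B+k+1/k$. So
\[
N'-N^*\leq\frac{u-k}{k+1}\left(1-\frac1{uk}\right)\leq\frac{25}{169}\,n'_1\leq\frac15N' .
\]

\noindent\textbf{Case 2: $13/12\leq u\leq25/7$.} By (\ref{eq:A}) and (\ref{eq:H}), it suffices to show that
\[
\frac{(u-1)^2}{u}+\frac{k-1}2\leq\frac34(u+k-2)\sqrt{1-u^{-2}} .
\]
Both sides are affine in $k\in[1,u]$. At $k=1$, the inequality is equivalent to $u\leq25/7$. At $k=u$, it is equivalent to $u\geq13/12$.

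\medskip\noindent\textbf{Case 3: $u\geq25/7$.} Put $Y=\frac12(u+\frac1u+\frac k2-\frac32)$ and $Y_*=\frac12(H-\frac32)$. By (\ref{eq:H}), $Y_*>0$, so (\ref{eq:goal}) follows if $Y^2\leq Y_*^2$.

We first bound $Y$. Let $Y_1=\frac12(u+\frac1u-1)$ and $A_1=\frac12(u-1)\sqrt{1-u^{-2}}$. Then $Y=Y_1+\frac{k-1}4$, and $A\geq A_1+\frac{k-1}2\sqrt{1-u^{-2}}$ by (\ref{eq:A}). In this case $\sqrt{1-u^{-2}}\geq\frac{24}{25}$, $A_1>1.2$ and $Y_1\leq(u-1)(1-u^{-2})$. Expanding the squares gives
\begin{equation}\label{eq:Y}
Y^2-A^2\leq Y_1^2-A_1^2=\frac34-\frac1u+\frac1{2u^2}.
\end{equation}

To bound $Y_*$, put
\[
J=U_2+1,\quad z=\frac{U_1+1}{J}\leq1,\quad Z=U_1-z,\quad \omega=\frac BJ,\quad h=\frac{1+z}2,\quad L=\frac{ZJ}2 .
\]
Conditions (\ref{eq:FB}) become $A^2+\omega^2\leq Z^2$ and $A^2z^2+\omega^2U_1^2\leq Z^2$. In particular, $Z\geq A_1>1.2$. Let $\nu=(J-2)/(Z(1+z))\geq0$. Then $\nu z^2=z(Z+1-z)/(Z(1+z))\leq1$. Add the two conditions with weights $1-\nu z^2$ and $\nu$, and use the identity $(U_1+z)(J-2)=2L+4-4h$. This yields
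\[
A^2+\frac{L+2-h}{h}\,\omega^2\leq Z^2+Z(1-z)(J-2).
\]
Since $(1-z)(J-2)=J-U_1-3+2z=2Y_*+B-2Z-Jh/2$, the right side equals $2ZY_*-Z^2+2L\omega-Lh$. Now use $Y_*^2\geq2ZY_*-Z^2$ and minimize over $\omega$:
\[
Y_*^2-A^2\geq\frac{L+2-h}{h}\,\omega^2-2L\omega+Lh\geq\frac{Lh(2-h)}{L+2-h}=\frac{3+\xi}{4(1+\chi)},
\]
where $\xi=z(2-z)\in[0,1]$ and $\chi=z(3-z)/\bigl(Z(Z+1+z)\bigr)$.

The function $Z(Z+1+z)(2-z)$ is concave in $z$. Comparing it with a multiple of $3-z$ at $z=0$ and $z=1$ shows that $\chi\leq\xi/3$ if $Z\geq1.7$, and that $\chi\leq3\xi/5$ if $Z\geq1.2$. If $Z\geq1.7$, then $Y_*^2-A^2\geq3/4$, and (\ref{eq:Y}) finishes the argument. If $Z<1.7$, then $Y_*^2-A^2\geq5/8$. Moreover, $A_1<1.7$ forces $u<5$, so (\ref{eq:Y}) gives $Y^2-A^2<5/8$. This proves (i).

\medskip
(ii) and (iii). We have $b_2=1$ if and only if $\lambda(1+r_2)^2>1$, where $1+r_2=k+n_1/(1+n_1)$. If $\lambda\leq(k+1)^{-2}=s^2/(1+2s)^2$, then $b_2=0$ and $N'\leq N^*$ for every $c$.

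Otherwise, let $c\to0$. As in the proof of Proposition \ref{prop:comp}(ii), $n^*_1,n^*_2\to\infty$, so both conditions in (\ref{eq:FB}) eventually bind. Since $n'_1\geq n_1^*$, eventually $b_2=1$. Also $n'_2>0$, because the maximizer of $V_0(n)-cN$ is interior for small $c$. From (\ref{eq:FB}) and (\ref{eq:SB}), $U_1\sim A$, $U_2\sim\sqrt{A^2+B^2}$ and $u\sim(1+1/k)A$. Therefore,
\[
\lim_{c\to0}\frac{N'}{N^*}=\frac{R+1+1/k}{1+\sqrt{1+R^2}},\qquad R=\frac BA=(k+1)\sqrt{\frac{\lambda}{1-\lambda}} .
\]
The limit minus $1$ has the sign of $R-(k^2-1)/(2k)$, which is the sign of $\lambda-1/(1+4(1+s)^2)$. This proves (ii). If $\lambda=4/13$ and $s\to\infty$, then $k\to1$ and $R\to4/3$, so the limit tends to $5/4$. $\blacksquare$

\section*{Appendix II: Other Derivations}

Let $M_q=Q(I+\Sigma Q)^{-1}$, which is symmetric. The Gaussian conditioning formulas are
\begin{equation}\label{eq:gauss}
C_q(\beta,\cdot)=(I+\Sigma Q)^{-1}\sigma(\beta),\qquad P_q=(I+\Sigma Q)^{-1}\Sigma,\qquad V_\beta(q)=\sigma(\beta)^\top M_q\sigma(\beta).
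\end{equation}
Moreover, $\partial M_q/\partial q_u=(I+Q\Sigma)^{-1}e_ue_u^\top(I+\Sigma Q)^{-1}$, where $e_u$ is the $u$-th unit vector.

\subsection*{Remark \ref{rem:value}}

(i) The derivative formulas follow from (\ref{eq:gauss}). By (\ref{eq:dec}), $P_q>0$ and $C_q(\beta,t)=(1-\beta)vm_t+\beta P_q(T,t)>0$. The Hessian of $V_\beta$ has entries $-2C_q(\beta,t)P_q(t,u)C_q(\beta,u)$. These are negative, and the matrix is negative definite because $P_q$ is positive definite.

(ii) Adding $y$ observations from date $t$ divides every covariance with $\theta_t$ by $1+yP_q(t,t)$, so $r_t(q)$ is unchanged. By (\ref{eq:dec}),
\[
1+r_t(q)=m_T+\frac{\Gamma_{tT}}{vm_t}>0 .
\]
It remains to show that $\varphi_t/m_t$ is weakly increasing in $t$, where $\varphi=\Gamma e_T\geq0$. We have $(K+Q)m=\kappa$ and $(K+Q)\varphi=e_T$. Fix $t<T$. For each $u\leq t$, multiply row $u$ of the first system by $\varphi_u$ and row $u$ of the second by $m_u$, subtract, and sum over $u$. Since $K+Q$ is symmetric and tridiagonal, only a boundary term survives on the left:
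\[
\frac{\rho}{1-\rho^2}\,(m_t\varphi_{t+1}-\varphi_tm_{t+1})=\sum_{u\leq t}\varphi_u\kappa_u\geq0 .
\]
This proves the claim when $\rho>0$. When $\rho=0$, it holds because $\varphi_t=0$ for all $t<T$. $\blacksquare$

\subsection*{Remark \ref{rem:lower}}

By (\ref{eq:gauss}), $\sigma(\beta)=(I+\Sigma\operatorname{diag}(n^*))\,C_{n^*}(\beta,\cdot)$. Since $C_{n^*}>0$ and $\Sigma\psi\leq\one$,
\[
0\leq\psi\cdot\sigma(\beta)\leq\sum_t(\psi_t+n_t^*)\,C_{n^*}(\beta,t).
\]
Take norms and use $\|C_{n^*}(\cdot,t)\|\leq\sqrt c$. $\blacksquare$

\end{document}
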